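# A short proof of the Christopher–Mardešić theorems on hyperelliptic vanishing cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\delta$ be the vanishing cycle at a Morse point of $y^2+f(x)$. Christopher and Mardešić determined which polynomial forms have identically zero integral over $\delta$, and when the monodromy orbit of $\delta$ spans the homology of the fibre. Their proof uses Galois theory, Lüroth's theorem, the Burnside–Schur theorem and a braid computation. We prove both theorems without these tools, using Liouville's theorem and the parity of winding numbers. The argument also determines the span of the orbit exactly.

## 1. Introduction

Let $f\in\mathbb C[x]$ have degree $n\ge2$, let $F=y^2+f(x)$, and let $U\subset\mathbb C$ be the set of regular values of $f$. For $t\in U$, the curve $C_t=F^{-1}(t)$ is a double cover of the $x$-line, branched at the $n$ distinct roots of $f(x)=t$. These curves form a locally trivial fibration over $U$, so cycles can be transported along paths in $U$.

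Fix a Morse point of $F$. After translating $x$ and $t$, it is the origin and $f(0)=0$. There is a univalent function $\varphi$ on a disc about $0$ with $\varphi(0)=0$ and $f(\varphi(u))=u^2$. For small $r>0$, the vanishing cycle in $C_{r^2}$ is the loop
$$\delta:\ \theta\longmapsto\big(\varphi(r\cos\theta),\ r\sin\theta\big),\qquad \theta\in\mathbb R/2\pi\mathbb Z. \tag{1}$$
We write $\delta(t)$ for its transports, and $V_t\subset H_1(C_t;\mathbb Q)$ for the span of all its transports to $C_t$.

All 1-forms below are polynomial. A form is *relatively exact* if it equals $A\,dF+dB$ with $A,B\in\mathbb C[x,y]$. The system $dF+\varepsilon\omega=0$ has a *tangential center* at the Morse point if $\int_{\delta(t)}\omega$ vanishes identically.

For a factorization $f=g\circ h$ into polynomials, put
$$\Pi(x,y)=(h(x),y),\qquad D_t=\{(z,y):y^2+g(z)=t\},$$
so that $\Pi$ maps $C_t$ to $D_t$. The factorization is a *decomposition* if $\deg g\ge2$ and $\deg h\ge2$.

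The two main theorems of Christopher and Mardešić are as follows.

**Theorem A** [CM, Theorem 1.5]. *The integral $\int_{\delta(t)}\omega$ vanishes identically if and only if one of the following holds.*

1. *The form $\omega$ is relatively exact.*
2. *There is a decomposition $f=g\circ h$ such that $\Pi\circ\delta(t)$ is null-homotopic in $D_t$, and $\omega=\tilde\omega+\Pi^*\eta$ for a form $\eta$ and a relatively exact form $\tilde\omega$.*

**Theorem B** [CM, Theorem 1.6]. *One of the following holds.*

1. *$V_t=H_1(C_t;\mathbb Q)$.*
2. *There is a decomposition $f=g\circ h$ such that $\Pi\circ\delta(t)$ is null-homotopic in $D_t$.*

### Earlier work

The simplest earlier proof of both theorems that I know is the original one, whose ingredients are listed in the table below.

Gavrilov and Pakovich [GP] solved the vanishing problem for arbitrary cycles on hyperelliptic curves; see also [ABM]. They use moment problems and the Pakovich–Muzychuk classification of invariant subspaces for permutation groups containing a full cycle.

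López García [L] extended Theorem B to $y^3+f(x)$ and $y^4+f(x)$. López García and Valencia [LV] extended both theorems to further sums $f_1(x)+f_2(y)$, and described the span of the orbit as a kernel. These two papers assume real critical points, restrict the degrees, rely on computer calculations, and use Theorem B as an input.

### What is new

The contribution of this note is a shorter and more elementary proof. We derive both theorems from one statement, whose proof needs no case distinction on $f$ or on its monodromy group.

**Theorem 1.** *There is a factorization $f=g\circ h$ with $\deg h\ge2$ and $\deg g\ge1$, depending only on $f$ and the Morse point, such that:*

- **(a)** *$\Pi\circ\delta(t)$ is null-homotopic in $D_t$.*
- **(b)** *If $\int_{\delta(t)}\omega$ vanishes identically, then $\omega-\Pi^*(\rho(z)\,dy)$ is relatively exact for some $\rho\in\mathbb C[z]$.*
- **(c)** *$V_t=\ker\big(\Pi_*:H_1(C_t;\mathbb Q)\to H_1(D_t;\mathbb Q)\big)$, and this space has dimension $n-\deg g$.*

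The two proofs compare as follows.

| Step | In [CM] | Here |
|---|---|---|
| Finding $h$ | The monodromy group as a Galois group; the Galois correspondence; Lüroth's theorem; passage from rational to polynomial factors | An explicit product and Liouville's theorem |
| Monodromy on $H_1$ | Non-compact generating cycles; factorization of the monodromy into swaps; the formula for a swap, reduced mod 2 | Winding numbers are locally constant |
| Size of the orbit | The Burnside–Schur theorem; a ramification count isolating $x^p$ and the Chebyshev polynomials; four cases | Counting the edges of a spanning forest |

Several ideas are borrowed. The graph on the roots, the idea of reducing mod 2, and the outline of Section 3 come from [CM]. The link between mod 2 homology and branch points is classical [Ar, AC]. The correspondence between blocks of roots and composition factors is due to Ritt [R], and taking a symmetric function of a block is a classical way to obtain the factor. No result of these papers is assumed. We use only basic complex analysis and the elementary topology of surfaces.

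The whole proof occupies Sections 2–5. Section 6 is a by-product: the same argument gives (c) for $y^p+f(x)$, for every prime $p$.

## 2. The polynomial $h$

Fix a small $r>0$. Near $t=r^2$, consider the two roots
$$x_1(t)=\varphi(\sqrt t),\qquad x_2(t)=\varphi(-\sqrt t)$$
of $f(x)=t$. Call a pair $\{a,b\}\subset f^{-1}(t)$ an *edge* if it is obtained by continuing the pair $\{x_1,x_2\}$ along some path in $U$ from $r^2$ to $t$. This makes every regular fibre of $f$ into a graph.

The set $\Omega=f^{-1}(U)$ is the plane minus finitely many points. For $x\in\Omega$, let $S(x)$ be the set of vertices in the connected component of $x$ in its graph. Define
$$h(x)=\prod_{a\in S(x)}a .$$

**Lemma 2.** *The function $h$ is a polynomial of some degree $d\ge2$. Each $S(x)$ has $d$ points and is a full fibre of $h$. A polynomial $K$ lies in $\mathbb C[h]$ if and only if $K(x_1(t))=K(x_2(t))$ identically, that is, if and only if $K\circ\varphi$ is even.*

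*Proof.* Continuation along a path in $U$ is an isomorphism of graphs. Hence the points of $S(x)$ are locally holomorphic functions of $x$, and their number $d$ is constant on the connected set $\Omega$. Since there is an edge, $d\ge2$.

Thus $h$ is holomorphic on $\Omega$. Every $a\in S(x)$ satisfies $f(a)=f(x)$. So $a$ stays bounded when $x$ does, and $|a|/|x|\to1$ as $x\to\infty$. Therefore $h$ extends to an entire function with $|h(x)|/|x|^d\to1$. By Liouville's theorem it is a polynomial of degree $d$. It is constant on the $d$-point set $S(x)$, which must therefore be a full fibre.

In particular $h(x_1)=h(x_2)$, so every $K\in\mathbb C[h]$ satisfies $K(x_1)=K(x_2)$.

Conversely, let $K$ be a nonconstant polynomial with $K(x_1)=K(x_2)$. By analytic continuation, $K$ takes equal values at the two ends of every edge, so it is constant on every component. Fix $b\in\Omega$. Then $K-K(b)$ vanishes at the $d$ distinct roots of $h-h(b)$, so
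$$K=K(b)+\big(h-h(b)\big)K_1$$
for a polynomial $K_1$ of smaller degree. This identity gives $K_1(x_1)=K_1(x_2)$. By induction on the degree, $K\in\mathbb C[h]$. ∎

Taking $K=f$ gives $f=g\circ h$. Put $m=\deg g=n/d$. Each of our graphs has $n$ vertices and $m$ components. For $t\in U$, the polynomial $g-t$ has simple roots because $f-t$ does. So the curves $D_t$ also form a locally trivial fibration over $U$.

**Proof of Theorem 1(a).** Since $h\circ\varphi$ is even, the loop
$$\Pi\circ\delta:\ \theta\longmapsto\big(h(\varphi(r\cos\theta)),\ r\sin\theta\big)$$
is unchanged by $\theta\mapsto\pi-\theta$. It therefore runs along a path and back again, and is null-homotopic. Transport preserves this property. ∎

## 3. The integral: proof of Theorem 1(b)

Write $\equiv$ for equality modulo relatively exact forms. Subtracting an exact form gives $\omega\equiv Q(x,y)\,dy$. For $P\in\mathbb C[x]$ and $k\ge1$, choose $R\in\mathbb C[x]$ with $R'=Pf'$. Since $dF=2y\,dy+f'\,dx$,
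$$2P\,y^k\,dy\ \equiv\ -y^{k-1}\,dR\ \equiv\ R\,d(y^{k-1}).$$
The last form is $0$ if $k=1$, and is $(k-1)R\,y^{k-2}\,dy$ otherwise. Repeating this step, we reach $\omega\equiv K(x)\,dy$ with $K\in\mathbb C[x]$.

Relatively exact forms have integral zero over every loop in $C_t$. Writing $K(\varphi(u))=\sum_j c_ju^j$, we obtain from (1)
$$\int_\delta\omega=\sum_{j\ge0}c_j\,r^{j+1}\int_0^{2\pi}\cos^{j+1}\theta\,d\theta .$$
The integral on the right is positive for odd $j$. So if the left side vanishes for all small $r$, then $c_j=0$ for all odd $j$, and $K\circ\varphi$ is even. Lemma 2 gives $K=\rho\circ h$, and hence $\omega\equiv\Pi^*(\rho(z)\,dy)$. ∎

## 4. The orbit: proof of Theorem 1(c)

**Upper bound.** The surface $C_t$ is connected and non-compact, with Euler characteristic $2(1-n)+n=2-n$. Hence $H_1(C_t;\mathbb Z)$ is free of rank $n-1$. Likewise $H_1(D_t;\mathbb Z)$ has rank $m-1$.

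The map $\Pi:C_t\to D_t$ is a finite branched covering. Any loop in $D_t$ can be moved off the branch values, and then some power of it lifts to a loop. So $\Pi_*$ is onto over $\mathbb Q$, and its kernel has dimension $n-m$. By (a), this kernel contains $V_t$.

It remains to find $n-m$ linearly independent transports of $\delta$.

**Winding numbers.** For a loop $\gamma$ in $C_t\setminus\{y=0\}$, the plane loop $x\circ\gamma$ avoids the roots of $f(x)=t$. Record the parity of its winding number about each root:
$$w(\gamma)=\sum_{a\in f^{-1}(t)}\operatorname{wind}(x\circ\gamma,a)\,e_a\ \in\ \bigoplus_{a\in f^{-1}(t)}\mathbb F_2\,e_a .$$

The group $H_1(C_t;\mathbb Z)$ is the quotient of $H_1(C_t\setminus\{y=0\};\mathbb Z)$ by the small circles about the points $(a,0)$. The projection of such a circle winds twice about $a$ and zero times about the other roots. So $w$ is a well-defined homomorphism on $H_1(C_t;\mathbb Z)$.

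The map $w$ commutes with transport. Indeed, when $t$ varies slightly, we can transport $\gamma$ by keeping $x\circ\gamma$ fixed and continuing $y=\sqrt{t-f(x)}$. The roots move without meeting $x\circ\gamma$, so the winding numbers do not change.

To compute $w(\delta)$, move $\delta$ off $\{y=0\}$ by replacing $\theta$ with $\theta+i\epsilon$ in (1), where $\epsilon>0$ is small. The projection is then the image under $\varphi$ of a thin ellipse with foci $\pm r$. This simple closed curve encloses $\varphi(r)$, $\varphi(-r)$ and no other root. Hence $w(\delta)=e_{\varphi(r)}+e_{\varphi(-r)}$. By the definition of an edge, we conclude:

> For every edge $\{a,b\}$ in $f^{-1}(t)$, some transport $\gamma$ of $\delta$ satisfies $w(\gamma)=e_a+e_b$.

**Lower bound.** A spanning forest of the graph on $f^{-1}(t)$ has $n-m$ edges. Let $\gamma_1,\dots,\gamma_{n-m}$ be corresponding transports of $\delta$. The vectors $w(\gamma_i)$ are independent over $\mathbb F_2$, because any non-empty set of edges of a forest has a vertex lying on exactly one of them.

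A non-trivial rational relation among the $\gamma_i$ could be scaled to have coprime integer coefficients. It would then hold in the torsion-free group $H_1(C_t;\mathbb Z)$, and applying $w$ would give a non-trivial relation over $\mathbb F_2$. So the $\gamma_i$ are independent over $\mathbb Q$, and $V_t=\ker\Pi_*$. ∎

## 5. Proof of Theorems A and B

Each condition in Theorem A is sufficient. Relatively exact forms have integral zero. Moreover $\int_\delta\Pi^*\eta=\int_{\Pi\circ\delta}\eta=0$ when $\Pi\circ\delta$ is null-homotopic, because a holomorphic 1-form on a curve is closed.

For necessity, and for Theorem B, take $g$ and $h$ from Theorem 1. If $\deg g\ge2$, then (a) and (b) give the second alternative of each theorem.

If $\deg g=1$, then (c) gives $\dim V_t=n-1$, which is the first alternative of Theorem B. In this case $h$ is a polynomial in $f$, so the form $\Pi^*(\rho(z)\,dy)$ in (b) equals $q(F-y^2)\,dy$ for some polynomial $q$. Choose $G\in\mathbb C[s,y]$ with $\partial_yG=q(s-y^2)$. Then
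$$q(F-y^2)\,dy=d\big(G(F,y)\big)-(\partial_sG)(F,y)\,dF .$$
So $\omega$ is relatively exact, which is the first alternative of Theorem A. ∎

**Remark.** The construction of $h$ and the criterion $K(x_1)=K(x_2)$ in Lemma 2 apply to any two distinct branches $x_1,x_2$ of $f^{-1}$. The transports of $x_1-x_2$ generate exactly the 0-cycles whose coefficients sum to zero on each component, that is, on each fibre of $h$. This also proves the zero-dimensional Theorems 1.7 and 1.8 of [CM]. Their condition on the cycle is $h(x_1)=h(x_2)$, as in the proofs given there.

## 6. A by-product: $y^p+f(x)$

This section is not needed for Theorems A and B. Let $p$ be a prime. Keep $f,\varphi,h,g,\Pi$ as above, but now put
$$C_t=\{y^p+f(x)=t\},\qquad D_t=\{y^p+g(z)=t\}.$$
Let $\tau(x,y)=(x,e^{2\pi i/p}y)$, and let $\alpha$ be the arc $u\mapsto\big(\varphi(u),(r^2-u^2)^{1/p}\big)$ for $-r\le u\le r$. The vanishing cycle is $\delta=\alpha-\tau\alpha$.

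**Proposition 3.** *The transports of $\delta$ span the kernel of $\Pi_*:H_1(C_t;\mathbb Q)\to H_1(D_t;\mathbb Q)$. In particular, they span $H_1(C_t;\mathbb Q)$ if $f$ has no decomposition.*

For $p=3$, the analogue of Theorem B was proved in [L] for $f$ with real critical points, $3\nmid n$ and $n\le100$. Proposition 3 needs none of these hypotheses.

*Proof.* The group $H_1(C_t;\mathbb Z)$ is now free of rank $(p-1)(n-1)$. As in Section 4, the kernel of $\Pi_*$ has dimension $(p-1)(n-m)$. Let $\Lambda\subset H_1(C_t;\mathbb Z)$ be the subgroup generated by the transports of $\delta$. The paths $\Pi\circ\alpha$ and $\Pi\circ\tau\alpha$ are even in $u$, so each retraces itself. Hence $\Pi\circ\delta$ is null-homotopic and $\Lambda\subset\ker\Pi_*$.

Winding numbers mod $p$ define a homomorphism $w$ as before. It commutes with transport and satisfies $w\circ\tau=w$. To move $\delta$ off $\{y=0\}$, follow $\alpha$, let $x$ turn once positively about $\varphi(r)$, return along $\tau\alpha$, and let $x$ turn once negatively about $\varphi(-r)$. This gives $w(\delta)=e_{\varphi(r)}-e_{\varphi(-r)}$. A spanning forest then shows that $|w(\Lambda)|\ge p^{\,n-m}$.

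Near the origin, transport along $t=r^2e^{i\theta}$ is given by $(u,y)\mapsto(e^{i\theta/2}u,\,e^{i\theta/p}y)$. A full turn takes $\delta$ to $-\tau\delta$. Since $\tau$ commutes with transport, it preserves $\Lambda$. Also $1+\tau+\dots+\tau^{p-1}$ kills $\delta$, and hence kills $\Lambda$.

The polynomial $1+X+\dots+X^{p-1}$ is irreducible over $\mathbb Q$, so the characteristic polynomial of $\tau$ on $\Lambda$ is its $k$-th power for some $k$. Thus
$$\operatorname{rank}\Lambda=(p-1)k,\qquad |\Lambda/(1-\tau)\Lambda|=|\det(1-\tau)|=p^k .$$
Since $w$ factors through this quotient, $k\ge n-m$. So $\Lambda$ spans the kernel. ∎
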